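\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Pb}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\newcommand{\tX}{\widetilde{X}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[A Short Proof of the Joint Central Limit Theorem]{A Short Proof of the Joint Central Limit Theorem for Characteristic Polynomials of Random Permutation Matrices}
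\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dang and Zeindler on the joint Gaussian fluctuations of the logarithm of the characteristic polynomial, and of multiplicative class functions, under the Ewens distribution. A monotonicity argument replaces the Feller coupling, and one application of the Cauchy--Schwarz inequality replaces the theory of discrepancy. The proof needs fewer hypotheses than the original, and it also gives the joint limit for a single matrix with uniform entries, which Dang and Zeindler left open. In one case, which does not concern the characteristic polynomial, the original centering is incorrect. We give a counterexample and prove that case with the correct centering.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For many ensembles of random matrices, the logarithm of the characteristic polynomial has Gaussian fluctuations of order $\sqrt{\log n}$. Keating and Snaith \cite{KS} proved this for Haar unitary matrices at one point of the unit circle $\T$, and Hughes, Keating and O'Connell \cite{HKO} showed that distinct points give independent limits.

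The one-point theorem for uniform permutation matrices is due to Hambly, Keevash, O'Connell and Stark \cite{HKOS}, following the work of Wieand \cite{W} on eigenvalue counts. Zeindler \cite{Z} treated the Ewens distribution and multiplicative class functions. Dang and Zeindler \cite{DZ} then allowed several points and random entries. Later work has turned to the microscopic scale \cite{B} and to the maximum \cite{CZ}. The purpose of this paper is to give a simpler proof of the theorem in \cite{DZ}, of which we know no proof other than the original one.

Fix $\theta>0$. Let $\sigma\in S_n$ have the \emph{Ewens distribution}
\begin{equation}\label{eq:ewens}
\Pb{\sigma}=\frac{\theta^{C_1+\dots+C_n}}{\theta(\theta+1)\cdots(\theta+n-1)},
\end{equation}
where $C_m$ counts the $m$-cycles of $\sigma$. Let $\overline z=(z_1,\dots,z_d)$ be a random element of $\T^d$, and let $\overline z^{(1)},\dots,\overline z^{(n)}$ be copies of it, independent of each other and of $\sigma$. For $1\le j\le d$ put
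\[
M(\sigma,z_j)=\bigl(z_j^{(a)}\delta_{a,\sigma(b)}\bigr)_{1\le a,b\le n},
\qquad
Z_{n,z_j}(x)=\det\bigl(I-x^{-1}M(\sigma,z_j)\bigr).
\]
The determinant factors over the cycles of $\sigma$, and its logarithm is defined factor by factor:
\begin{equation}\label{eq:logZ}
\log Z_{n,z_j}(x):=\sum_{m=1}^n\sum_{k=1}^{C_m}\log\bigl(1-x^{-m}T_{m,k,j}\bigr).
\end{equation}
Here $T_{m,k,j}$ is the product of the $z_j^{(a)}$ along the $k$-th cycle of length $m$, and arguments are taken in $(-\pi,\pi]$.

A point $x\in\T$ is of \emph{finite type} if there are $c,\gamma>0$ with $|1-x^k|\ge ck^{-\gamma}$ for all $k\ge1$. We call points $x_j=e^{2\pi i\varphi_j}$, $1\le j\le d$, \emph{nonresonant} if each $\varphi_j$ is irrational and $1,\varphi_j,\varphi_\ell$ are linearly independent over $\Z$ whenever $j\ne\ell$.

\begin{proposition}\label{prop:Z}
Let $x_1,\dots,x_d$ be nonresonant, and assume one of the following:
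\begin{itemize}
\item each $z_j$, and each pair $(z_j,z_\ell)$ with $j\neq\ell$, has a density;
\item for each $j$, the point $x_j$ is of finite type and $z_j^{\rho_j}\equiv1$ for an integer $\rho_j\ge1$.
\end{itemize}
Then, as $n\to\infty$,
\begin{equation}\label{eq:Zlimit}
\frac{\bigl(\log Z_{n,z_1}(x_1),\dots,\log Z_{n,z_d}(x_d)\bigr)}{\sqrt{\frac{\pi^2}{12}\theta\log n}}\dto N'+iN'',
\end{equation}
where $N'$ and $N''$ are independent standard Gaussian vectors in $\R^d$.
\end{proposition}

This contains Propositions 1.1--1.3 and Corollaries 4.4 and 4.7 of \cite{DZ}; all our references to \cite{DZ} are to the arXiv version. Ordinary permutation matrices are the case $\rho_j=1$. For them, \cite{DZ} assumes a simultaneous Diophantine inequality for every pair of points, whereas our Diophantine hypothesis concerns one point at a time.

Dang and Zeindler ask what happens when one and the same matrix, with uniform entries, is evaluated at several points. The same proof gives the answer.

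\begin{proposition}\label{prop:same}
Let $z_1=\dots=z_d=z$, where $z$ has a density, and let $x_1,\dots,x_d\in\T$ be arbitrary. Let $q_{j\ell}\in\{1,2,\dots,\infty\}$ be the order of $x_j/x_\ell$ in $\T$. Then \eqref{eq:Zlimit} holds with $N',N''$ independent centered Gaussian vectors, each with covariance matrix $(q_{j\ell}^{-2})_{j,\ell}$.
\end{proposition}

The main results of \cite{DZ}, Theorems 4.5 and 4.6, allow any real analytic function in place of $1-u$ in \eqref{eq:logZ}. They appear below as Theorem~\ref{thm:DZ}. One of their cases is false as stated: for the first multiplicative class function with absolutely continuous entries, the centering can be wrong at points that are not of finite type. We prove that case with the exact centering, and Proposition~\ref{prop:counter} shows that the change is necessary.

The proof in \cite{DZ} has a probabilistic and an arithmetic half. The first uses a limit theorem of Hughes, Najnudel, Nikeghbali and Zeindler \cite{HNNZ}, which rests on the Feller coupling \cite{ABT92} and needs moments of order greater than $\max(2,1/\theta)$. We instead delete the cycle containing $1$. What remains is a Poisson vector conditioned on a decreasing event, and Harris's inequality compares it with the unconditioned vector in a few lines, for every $\theta$. The second half in \cite{DZ} uses the Erd\H{o}s--Tur\'an--Koksma inequality, a two-dimensional Koksma--Hlawka inequality adapted to singular integrands, and a separate computation for each kind of entry. We use a one-dimensional Fourier estimate for Lipschitz functions, which serves for discrete and continuous entries alike. We never need to know how close an orbit comes to a singularity, and the covariances follow from weak convergence alone.

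Several of the ideas are borrowed. Lemma~\ref{lem:delete} is a variant of the classical conditioning relation \cite{ABT}, and its bound (ii) is the counterpart of a Feller coupling estimate in \cite{ABT92}. Making a function monotone by adding a linear one, so that a correlation inequality applies, is a device of Newman \cite{N}. Theorem~\ref{thm:mean} is an analogue of Delange's theorem on multiplicative functions. Mean value theorems of this kind on $S_n$ go back to Manstavi\v{c}ius \cite{M}, and we claim no novelty for its statement. The cutoff is the classical method of equivalent sequences, and the final Taylor expansion is as in \cite{Z}. Fourier estimates for these sums are also used, for large deviations, in \cite{CZ}.

Section~\ref{sec:prelim} contains the deletion of a cycle and the Fourier estimate. Section~\ref{sec:clt} proves a central limit theorem for sums over cycles, and Section~\ref{sec:results} applies it to multiplicative class functions and to the characteristic polynomial.

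\section{Preliminaries}\label{sec:prelim}

The circle $\T$ is given total length $1$, and $\int G$ is the mean of $G$ over $\T$. Implied constants may depend on $\theta$ and on the fixed points, laws and analytic functions. If $s_n=y_1+\dots+y_n$, then
\begin{equation}\label{eq:abel}
\sum_{m\le n}\frac{y_m}{m}=\frac{s_n}{n}+\sum_{m<n}\frac{s_m}{m(m+1)}.
\end{equation}
So this sum is $O(\log n)$ if $s_n=O(n)$, is $(v+o(1))\log n$ if $s_n/n\to v$, and converges if $s_n=O(n^{1-\epsilon})$ for some $\epsilon>0$.

\subsection{Deleting one cycle}

For $c\in\Z_{\ge0}^n$ put
\[
\|c\|=\sum_{m=1}^n mc_m,\qquad \nu(c)=\prod_{m=1}^n\frac{(\theta/m)^{c_m}}{c_m!}.
\]
Let $h_k=\theta(\theta+1)\cdots(\theta+k-1)/k!$ and $H_k=h_0+\dots+h_{k-1}$, with $h_0=1$ and $H_0=0$. By induction, $\theta H_k=kh_k$. If $\|c\|=n$, then $n!/\prod_m m^{c_m}c_m!$ permutations have cycle counts $c$. By \eqref{eq:ewens}, the vector $C=(C_1,\dots,C_n)$ therefore equals $c$ with probability $\nu(c)/h_n$. The same formula on $S_k$ shows that $\sum_{\|c\|=k}\nu(c)=h_k$ for $k\le n$.

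Let $L$ be the length of the cycle containing $1$, and let $C'=C-e_L$ count the other cycles; here $e_m$ is the $m$-th unit vector. Let $Y=(Y_1,\dots,Y_n)$ have independent Poisson coordinates with $\E{Y_m}=\theta/m$.

\begin{lemma}\label{lem:delete}
The vector $C'$ has the law of $Y$ conditioned on $\{\|Y\|<n\}$. Moreover,
\begin{enumerate}
\item[(i)] $\Pb{L=m}\le\theta/(n-m)$ for $1\le m<n$;
\item[(ii)] $\E{Y_m}-\E{C'_m}\le\theta(1+\theta)/n$ for $1\le m\le n$;
\item[(iii)] $\Pb{n-L<\delta n}\to\delta^\theta$ as $n\to\infty$, for fixed $0<\delta<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The law of $\sigma$ is invariant under conjugation, so $\Pb{L=m\mid C}=mC_m/n$. We also have
\begin{equation}\label{eq:shift}
m(c_m+1)\,\nu(c+e_m)=\theta\,\nu(c).
\end{equation}
For $\|c\|<n$ and $m=n-\|c\|$ it follows that
\[
\Pb{C'=c}=\frac{\nu(c+e_m)}{h_n}\cdot\frac{m(c_m+1)}{n}=\frac{\nu(c)}{H_n}.
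\]
Since $\Pb{Y=c}$ is proportional to $\nu(c)$, this is the first claim.

For (i), $\Pb{L=m}=h_{n-m}/H_n\le h_{n-m}/H_{n-m}=\theta/(n-m)$.

For (ii), summing \eqref{eq:shift} over $\|c\|<n-m$ gives $\E{C_m'}=\frac\theta m\Pb{L>m}$. The difference in (ii) is thus $\frac\theta m\Pb{L\le m}$, and by (i),
\[
\Pb{L\le m}\le\min\Bigl(1,\frac{\theta m}{n-m}\Bigr)\le\frac{(1+\theta)m}{n}.
\]

The probability in (iii) is $H_{\lceil\delta n\rceil}/H_n=\prod_{\delta n\le k<n}(1+\theta/k)^{-1}$, which tends to $\delta^\theta$.
\end{proof}

Harris's inequality \cite{H} states that $\E{\Psi(Y)\Lambda(Y)}\le\E{\Psi(Y)}\E{\Lambda(Y)}$ if $\Psi$ is integrable and nondecreasing in each coordinate and $\Lambda$ is bounded and nonincreasing in each coordinate. For one coordinate, take the expectation of $(\Psi(Y)-\Psi(Y^*))(\Lambda(Y)-\Lambda(Y^*))\le0$, where $Y^*$ is an independent copy of $Y$. The general case follows by integrating out one coordinate at a time. When $\Lambda$ is the indicator of $\{\|c\|<n\}$, we obtain
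\begin{equation}\label{eq:harris}
\E{\Psi(C')}\le\E{\Psi(Y)}.
\end{equation}

\subsection{Regular sequences on the circle}

\begin{definition}\label{def:regular}
A sequence $(V_m)_{m\ge1}$ of $\T$-valued random variables is \emph{regular} if there are $K,\gamma\ge1$ such that
\[
\Bigl|\sum_{m\le n}\E{V_m^k}\Bigr|\le Kk^\gamma\qquad\text{for all integers }n,k\ge1.
\]
\end{definition}

The basic example is $V_m=x^m$ with $x$ of finite type.

\begin{lemma}\label{lem:lip}
Let $(V_m)$ be regular and put $\kappa=1/(4\gamma)$. Uniformly over Lipschitz functions $G:\T\to\C$ and intervals $I$ of at most $M$ positive integers,
\[
\sum_{m\in I}\Bigl(\E{G(V_m)}-\int G\Bigr)=O\bigl(M^{1-\kappa}\Lip(G)\bigr).
\]
\end{lemma}

\begin{proof}
For $k\ne0$ we have $|\sum_{m\in I}\E{V_m^k}|\le\min(M,2K|k|^\gamma)\le 2KM^{1-\kappa}|k|^{1/4}$. By Cauchy--Schwarz and Parseval,
\[
\sum_{k\ne0}|k|^{1/4}|\widehat G(k)|\le\Bigl(\sum_{k\ne0}|k|^{-3/2}\Bigr)^{1/2}\Bigl(\sum_k k^2|\widehat G(k)|^2\Bigr)^{1/2}=O(\Lip(G)).
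\]
Now expand $G$ in its Fourier series, which converges absolutely by the last bound.
\end{proof}

\section{Limit Theorems for Sums over Cycles}\label{sec:clt}

\subsection{Mean values}

\begin{theorem}\label{thm:mean}
Let $a_1,\dots,a_n$ be complex numbers of modulus at most $1$, which may depend on $n$. If $\eta_n:=\frac1n\sum_{m\le n}|1-a_m|\to0$, then
\[
\E{\prod_{m=1}^na_m^{C_m}}=\exp\Bigl(\theta\sum_{m=1}^n\frac{a_m-1}{m}\Bigr)+o(1).
\]
\end{theorem}

\begin{proof}
Put $\Phi(c)=\prod_m a_m^{c_m}$, so that the exponential is $\E{\Phi(Y)}$. Raising $c_m$ by one changes $\Phi$ by at most $|1-a_m|$. Hence, for each $\omega\in\T$, the function
\[
\Psi(c)=\Re\bigl(\omega\Phi(c)\bigr)+\sum_m|1-a_m|\,c_m
\]
is nondecreasing. Applying \eqref{eq:harris}, maximizing over $\omega$ and using Lemma~\ref{lem:delete}(ii), we get
\[
\bigl|\E{\Phi(C')}-\E{\Phi(Y)}\bigr|\le\sum_m|1-a_m|\bigl(\E{Y_m}-\E{C'_m}\bigr)\le\theta(1+\theta)\eta_n.
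\]
It remains to put back the deleted cycle. We have $\Phi(C)=a_L\Phi(C')$, and Lemma~\ref{lem:delete}(i) gives
\[
\E{|1-a_L|}\le2\,\Pb{n-L<\delta n}+\theta\eta_n/\delta .
\]
By Lemma~\ref{lem:delete}(iii) the right side tends to $2\delta^\theta$, and $\delta\in(0,1)$ is arbitrary.
\end{proof}

\subsection{The central limit theorem}

Let $X_1,X_2,\dots$ be random vectors in $\R^r$. Let $X_{m,k}$ be copies of $X_m$, independent of each other and of $\sigma$, and put
\[
A_n=\sum_{m=1}^n\sum_{k=1}^{C_m}X_{m,k}.
\]
The next theorem requires no moments of $X_m$ itself.

\begin{theorem}\label{thm:clt}
Suppose that there are a random vector $X$, and random vectors $\tX_m$ defined on the same space as $X_m$, such that
\begin{enumerate}
\item[(a)] the average of the laws of $X_1,\dots,X_n$ converges weakly to the law of $X$;
\item[(b)] $\sum_{m\ge1}\frac1m\mathbb P[X_m\ne\tX_m]<\infty$;
\item[(c)] $\sum_{m\le n}\mathbb E[|\tX_m|^3]=O(n)$.
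\end{enumerate}
Then, with $b_n=\sum_{m\le n}\frac1m\mathbb E[\tX_m]$,
\[
\frac{A_n-\theta b_n}{\sqrt{\log n}}\dto\mathcal N\bigl(0,\theta\,\E{XX^T}\bigr).
\]
\end{theorem}

\begin{proof}
The hypotheses pass to linear forms, so by Cram\'er--Wold we may take $r=1$. Put $p_m=\mathbb P[X_m\ne\tX_m]$. By (b) and Kronecker's lemma, $\frac1n\sum_{m\le n}p_m\to0$, so (a) also holds for the $\tX_m$. Condition (c) gives uniform integrability of the squares, and hence
\begin{equation}\label{eq:second}
\frac1n\sum_{m\le n}\mathbb E[\tX_m^2]\longrightarrow\E{X^2}<\infty.
\end{equation}

Fix $t\in\R$ and put $\tau=t/\sqrt{\log n}$, $a_m=\mathbb E[e^{i\tau X_m}]$ and $\tilde a_m=\mathbb E[e^{i\tau\tX_m}]$. The difference $|a_m-\tilde a_m|$ is at most $2p_m$, and it tends to $0$ for fixed $m$ as $n\to\infty$. By (b) and dominated convergence,
\begin{equation}\label{eq:dom}
\sum_{m\le n}\frac{|a_m-\tilde a_m|}{m}\longrightarrow0.
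\end{equation}
Since $|1-\tilde a_m|\le|\tau|\,\mathbb E[|\tX_m|]$, it follows from (c) and \eqref{eq:dom} that $\eta_n\to0$. Theorem~\ref{thm:mean} therefore applies to $\E{e^{i\tau A_n}}=\E{\prod_m a_m^{C_m}}$. Finally, insert
\[
\tilde a_m-1=i\tau\,\mathbb E[\tX_m]-\tfrac12\tau^2\,\mathbb E[\tX_m^2]+O\bigl(|\tau|^3\,\mathbb E[|\tX_m|^3]\bigr)
\]
and use \eqref{eq:dom}, \eqref{eq:second}, (c) and \eqref{eq:abel}. This gives
\[
\sum_{m\le n}\frac{a_m-1}{m}=i\tau b_n-\frac{t^2}{2}\E{X^2}+o(1).
\]
Thus $\E{e^{i\tau(A_n-\theta b_n)}}\to\exp(-\theta t^2\E{X^2}/2)$, as required.
\end{proof}

\section{Results on Class Functions and Characteristic Polynomials}\label{sec:results}

Let $f_1,\dots,f_d:\T\to\C$ be real analytic, none of them identically zero. Put
\[
F(u)=\bigl(\log f_1(u_1),\dots,\log f_d(u_d)\bigr),\qquad
\mu=\Bigl(\int\log f_1,\dots,\int\log f_d\Bigr),
\]
and identify $\C^d$ with $\R^{2d}$. The following are the logarithms of the two multiplicative class functions, as defined in \cite[Section 4]{DZ}.

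\begin{definition}\label{def:w}
Let $\overline x=(x_1,\dots,x_d)\in\T^d$, and let $T_m$ be the coordinatewise product of $m$ independent copies of $\overline z$. Define $U_m=(U_{m,1},\dots,U_{m,d})$ by
\[
U_{m,j}=x_j^mz_j\quad\text{(first model)},\qquad
U_{m,j}=x_j^mT_{m,j}\quad\text{(second model)}.
\]
In either model, take copies $U_m^{(k)}$ of $U_m$, independent of each other and of $\sigma$, and set
\[
w^n=\sum_{m=1}^n\sum_{k=1}^{C_m}F\bigl(U_m^{(k)}\bigr).
\]
\end{definition}

In \cite{DZ} the $j$-th coordinate of $w^n$ is written $w^{1,n}(f_j)(x_j)$ or $w^{2,n}(f_j)(x_j)$, according to the model. We set $\log0:=0$, so that $F$ is defined everywhere. This convention plays no role in the cases of \cite{DZ} or in Propositions~\ref{prop:Z} and~\ref{prop:same}. There $f_j(U_{m,j})\ne0$ almost surely, because either $U_{m,j}$ has a density, or the zeros of $f_j$ are roots of unity and $U_{m,j}$ is not one.

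For $q\in\Z^d$ let $\chi_q(u)=u_1^{q_1}\cdots u_d^{q_d}$. In both models the Fourier coefficients of $U_m$ form a geometric progression:
\begin{equation}\label{eq:geom}
\E{\chi_q(U_m)}=\alpha_q\beta_q^m,\qquad
(\alpha_q,\beta_q)=
\begin{cases}
\bigl(\E{\chi_q(\overline z)},\ \chi_q(\overline x)\bigr)&\text{(first model)},\\[2pt]
\bigl(1,\ \chi_q(\overline x)\,\E{\chi_q(\overline z)}\bigr)&\text{(second model)}.
\end{cases}
\end{equation}
As $|\beta_q|\le1$, their averages over $m\le n$ converge. Since $\T^d$ is compact, the average of the laws of $U_1,\dots,U_n$ converges weakly to the law of a random element $\xi=(\xi_1,\dots,\xi_d)$ of $\T^d$, determined by
\begin{equation}\label{eq:xi}
\E{\chi_q(\xi)}=\alpha_q\mathbf 1_{\{\beta_q=1\}}.
\end{equation}

\subsection{Estimates at one point}

Let $f$ be one of the $f_j$, and let $g=\log f$. Choose a nonempty finite set $D\subset\T$ containing the zeros of $f$ and, unless $f$ is real valued, the zeros of $\Im f$. On each arc of $\T\setminus D$, the function $f$ either avoids the real axis or is real with constant sign. So $g$ is smooth there, and its derivative along the circle is $f'/f$. Write $\Delta(u)\le\frac12$ for the distance from $u$ to $D$. Since $f'/f$ has at most simple poles,
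\begin{equation}\label{eq:sing}
g'=O(1/\Delta)\quad\text{and}\quad g=O\bigl(\log(1/\Delta)\bigr)\qquad\text{on }\T\setminus D.
\end{equation}
In particular $\int|g|^3<\infty$.

\begin{lemma}\label{lem:cutoff}
If $(V_m)$ is regular, there are continuous functions $g_m:\T\to\C$ such that
\begin{gather*}
\sum_{m\ge1}\frac{\Pb{g_m(V_m)\ne g(V_m)}}{m}<\infty,\qquad
\sum_{m\le n}\E{|g_m(V_m)|^3}=O(n),\\
\sum_{m\le n}\frac{\E{g_m(V_m)}}{m}=\Bigl(\int g\Bigr)\log n+O(1).
\end{gather*}
\end{lemma}

\begin{proof}
For $\delta>0$ let $\psi_\delta=\min(1,(\Delta/\delta-1)_+)$. This function is $0$ where $\Delta\le\delta$, is $1$ where $\Delta\ge2\delta$, and has Lipschitz constant at most $1/\delta$. Let $\delta\le1$. By \eqref{eq:sing}, $\psi_\delta g$ has supremum norm $O(\log(2/\delta))$ and Lipschitz constant $O(\delta^{-1}\log(2/\delta))$. So the three functions
\[
1-\psi_{2\delta},\qquad|\psi_\delta g|^3,\qquad\psi_\delta g-\int g
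\]
have Lipschitz constants $O(\delta^{-2})$. Their integrals are $O(\delta)$, $O(1)$ and $O(\sqrt\delta)$ respectively. The first function is nonnegative and equals $1$ wherever $\psi_\delta g\ne g$.

Take $\kappa$ from Lemma~\ref{lem:lip}. For $M=1,2,4,\dots$ and $M\le m<2M$, define $g_m=\psi_\delta g$ with $\delta=M^{-\kappa/3}$. Apply Lemma~\ref{lem:lip} to the three functions on any interval of integers $I\subset[M,2M)$. The error term is $O(M^{1-\kappa}\delta^{-2})=O(M\delta)$, so
\begin{gather*}
\sum_{m\in I}\Pb{g_m(V_m)\ne g(V_m)}=O(M^{1-\kappa/3}),\qquad
\sum_{m\in I}\E{|g_m(V_m)|^3}=O(M),\\
\sum_{m\in I}\Bigl(\E{g_m(V_m)}-\int g\Bigr)=O(M^{1-\kappa/6}).
\end{gather*}
Adding over the powers of two $M\le n$ gives the same bounds for $I=[1,n]$, with $n$ in place of $M$. The lemma now follows from \eqref{eq:abel}.
\end{proof}

\subsection{Joint behavior at several points}

We first state the general result, whose hypothesis involves each point separately.

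\begin{theorem}\label{thm:general}
In either model, suppose that $(U_{m,j})_{m\ge1}$ is regular for each $j$. Then
\[
\frac{w^n-\theta\mu\log n}{\sqrt{\log n}}\dto\mathcal N\bigl(0,\theta\,\E{F(\xi)F(\xi)^T}\bigr)\qquad\text{in }\R^{2d}.
\]
\end{theorem}

The theorem of Dang and Zeindler, with weaker hypotheses and with the correction announced in the introduction, reads as follows.

\begin{theorem}\label{thm:DZ}
Let $x_1,\dots,x_d$ be nonresonant, and assume one of the following:
\begin{enumerate}
\item[(A)] in the first model, for each $j$, either $z_j$ is uniform or $x_j$ is of finite type;
\item[(B)] in the second model, each $z_j$ and each pair $(z_j,z_\ell)$, $j\ne\ell$, has a density;
\item[(C)] in the second model, for each $j$, the point $x_j$ is of finite type and $z_j^{\rho_j}\equiv1$ for an integer $\rho_j\ge1$;
\item[(D)] in the first model, each $z_j$ has a bounded density.
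\end{enumerate}
Put $b_n=\mu\log n$ in cases {\rm(A)--(C)}, and $b_n=\sum_{m\le n}\frac1m\E{F(U_m)}$ in case {\rm(D)}. Then
\[
\frac{w^n-\theta b_n}{\sqrt{\log n}}\dto(N_1,\dots,N_d),
\]
where the limit is centered Gaussian and, for $P,Q\in\{\Re,\Im\}$,
\begin{equation}\label{eq:cov}
\cov(PN_j,QN_\ell)=
\begin{cases}
\theta\,\bigl(\int P\log f_j\bigr)\bigl(\int Q\log f_\ell\bigr),&j\ne\ell,\\[3pt]
\theta\int(P\log f_j)(Q\log f_j),&j=\ell.
\end{cases}
\end{equation}
\end{theorem}

\noindent\textbf{Remark.}
Points that are pairwise of finite type in the sense of \cite{DZ} are nonresonant, and each of them is of finite type. (For $d=1$, the conditions on pairs in \cite{DZ} are to be read as those of their one-point theorems.) Hence (A) contains the uniform, trivial and discrete cases of \cite[Theorems 4.2 and 4.5]{DZ}, and (D) is their absolutely continuous case. Cases (B) and (C) contain all cases of \cite[Theorems 4.3 and 4.6]{DZ}, without the conditions imposed there on Fourier coefficients. The display for $j=\ell$ in \cite[Theorem 4.5]{DZ} has a misprint, equating $\cov(\Re N_j,\Im N_j)$ with the variance of $\Im N_j$; the correct formula is \eqref{eq:cov}.

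\begin{proof}[Proof of Theorem~\ref{thm:general}]
We apply Theorem~\ref{thm:clt} with $X_m=F(U_m)$ and $X=F(\xi)$. By regularity, $\mathbb E[\xi_j^k]=0$ for $k\ne0$, so each $\xi_j$ is uniform. Each $\log f_j$ has finitely many discontinuities, so $F$ is almost surely continuous at $\xi$. The continuous mapping theorem gives (a).

Define the $j$-th complex coordinate of $\tX_m$ to be $g_m(U_{m,j})$, where the $g_m$ are given by Lemma~\ref{lem:cutoff} for $g=\log f_j$ and $V_m=U_{m,j}$. The three conclusions of that lemma give (b), (c) and $b_n=\mu\log n+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DZ}]
\emph{The covariance.} Let $q\in\Z^d$ have one or two nonzero coordinates. By nonresonance, $\chi_q(\overline x)$ is not a root of unity. In the first model this gives $\beta_q\ne1$. In the second model, $\beta_q=1$ would force $\chi_q(\overline z)=\chi_q(\overline x)^{-1}$ almost surely. This is impossible in (B), where $\chi_q(\overline z)$ has no atoms, and in (C), where it is a root of unity. By \eqref{eq:xi}, the $\xi_j$ are therefore uniform and pairwise independent in all four cases. So the entries of $\theta\,\E{F(\xi)F(\xi)^T}$ are those in \eqref{eq:cov}.

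\emph{Cases {\rm(A)--(C)}.} By Theorem~\ref{thm:general} it suffices to check regularity. Fix $j$, drop it from the notation, and write $\alpha_k,\beta_k$ for the quantities in \eqref{eq:geom} with $q=ke_j$, $k\ge1$. A geometric sum $\sum_{m\le n}\beta_k^m$ has modulus at most $2/|1-\beta_k|$. It is thus enough that all $\alpha_k$ vanish, or that $|1-\beta_k|\ge ck^{-\gamma}$ for some $c,\gamma>0$.
\begin{itemize}
\item In (A), either $z$ is uniform and $\alpha_k=0$, or $\beta_k=x^k$ with $x$ of finite type.
\item In (B), $|\beta_k|=|\mathbb E[z^k]|$ is less than $1$, and it tends to $0$ by the Riemann--Lebesgue lemma. So $\sup_k|\beta_k|<1$.
\item In (C), $|\beta_k|=|\mathbb E[z^k]|$ takes finitely many values, so we need only consider those $k$ for which it equals $1$. Then $z^k$ is almost surely a constant $\rho$-th root of unity, and $\rho|1-\beta_k|\ge|1-\beta_k^\rho|=|1-x^{k\rho}|\ge c(k\rho)^{-\gamma}$.
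\end{itemize}

\emph{Case {\rm(D)}.} We apply Theorem~\ref{thm:clt} with $\tX_m=X_m=F(U_m)$. Since the $\xi_j$ are uniform, (a) holds as in the previous proof, and (b) is trivial. If $K$ bounds the density of $z_j$, then $\E{|\log f_j(x_j^mz_j)|^3}\le K\int|\log f_j|^3$ for all $m$, which gives (c).
\end{proof}

\begin{proof}[Proof of Propositions~\ref{prop:Z} and~\ref{prop:same}]
By \eqref{eq:logZ}, we are in the second model with $f_j(u)=1-u$ and with the points $x_j^{-1}$. Inverting the points preserves nonresonance and finite type. The check of regularity in cases (B) and (C) did not use nonresonance or the laws of pairs, so Theorem~\ref{thm:general} applies in both propositions.

In $L^2(\T)$ we have $\log(1-u)=-\sum_{k\ge1}u^k/k$. Hence $\mu=0$. Since $\xi_j$ is uniform, $F_j:=\log(1-\xi_j)$ equals $-\sum_{k\ge1}\xi_j^k/k$ in $L^2$.

In the setting of Proposition~\ref{prop:same}, formula \eqref{eq:xi} shows that $\mathbb E[\xi_j^k\xi_\ell^{k'}]$ is $1$ if $k+k'=0$ and $(x_j/x_\ell)^k=1$, and is $0$ otherwise. Therefore
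\[
\E{F_jF_\ell}=0,\qquad\E{F_j\overline{F_\ell}}=\sum_{k\ge1:\ (x_j/x_\ell)^k=1}\frac1{k^2}=\frac{\pi^2}{6q_{j\ell}^2}.
\]
In the setting of Proposition~\ref{prop:Z}, the $\xi_j$ are pairwise independent, so $\E{F_jF_\ell}=0$ and $\E{F_j\overline{F_\ell}}=\frac{\pi^2}{6}\delta_{j,\ell}$. In both settings it follows that
\[
\E{\Re F_j\Re F_\ell}=\E{\Im F_j\Im F_\ell}=\tfrac12\E{F_j\overline{F_\ell}},\qquad\E{\Re F_j\Im F_\ell}=0.
\]
These are the stated covariances.
\end{proof}

\subsection{The centering in case (D)}

This subsection is not needed for the proofs above. In \cite{DZ}, case (D) is stated with the centering $\theta\mu\log n$. The argument there uses that $s_n/n\to v$ implies $\sum_{m\le n}y_m/m=v\log n+O(1)$, but in general the error is only $o(\log n)$. By case (A), that centering is valid at points of finite type. It is not valid at all irrational points.

\begin{proposition}\label{prop:counter}
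Consider the first model with $d=1$ and $f(u)=1-u/2$, and let $z$ have the smooth positive density $\sum_{k\in\Z}2^{-|k|}u^k$. Then $\mu=0$, but there is an $x\in\T$, not a root of unity, for which $\Re w^n/\sqrt{\log n}$ is not tight.
\end{proposition}

\begin{proof}
The power series of the logarithm gives $\mu=0$ and $\E{\log f(x^mz)}=\log(1-x^m/4)$. Put
\[
B_n(x)=\frac1{\sqrt{\log n}}\sum_{m\le n}\frac{\log|1-x^m/4|}{m}\qquad(n\ge2).
\]
If $x$ has finite order $q$, the numerators are periodic in $m$ with mean $\frac1q\log(1-4^{-q})<0$, so $B_n(x)\to-\infty$ by \eqref{eq:abel}. For each positive integer $R$, the open set $\{x:\inf_nB_n(x)<-R\}$ therefore contains all roots of unity and is dense. By Baire's theorem, some $x$ that is not a root of unity lies in all these sets. For this $x$ the sequence $B_n(x)$ is unbounded, while $\Re w^n/\sqrt{\log n}-\theta B_n(x)$ converges in law by case (D).
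\end{proof}

Adding linearly independent points and independent uniform variables $z_2,\dots,z_d$ gives a counterexample for every $d$.

\end{document}
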